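# A short proof that boosted sampling is 0.725-competitive for fair online matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Xu and Xu gave two algorithms for fairness among offline agents in online matching: SAMP-B, with ratio 0.725 for individual fairness, and SAMP-AB, with ratio 0.719 for group fairness and vertex weights. We obtain both guarantees from one short, self-contained argument. A single sampling rule matches every offline vertex with probability at least 0.7252 times its LP mass. For individual fairness the rule is exactly SAMP-B. For the other two objectives it replaces simulation-based attenuation by an explicit weight and raises the ratio to 0.725. The proof uses no correlation inequality and no numerical optimization.

## 1. The problem and the result

We use the model of Ma, Xu and Xu [1]. A bipartite graph joins offline vertices $I$ to online types $J$. Arrival rates are integral, so after splitting types we may assume that $|J|=T$ and that each of $T$ rounds brings an independent, uniformly random type. An arrival must at once be rejected or matched to a *free* (unmatched) neighbor. As in [1], $T$ is large. We need only $T\ge 10^4$, which we assume throughout.

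Let $\pi_i$ be the probability that $i\in I$ is matched. The three objectives are:

- individual fairness (IFM): $\min_i \pi_i$;
- group fairness (GFM): $\min_G |G|^{-1}\sum_{i\in G}\pi_i$, over a given family of groups;
- vertex-weighted matching (VOM): $\sum_i v_i\pi_i$, for given $v_i\ge0$.

The competitive ratio compares an algorithm with the best policy that sees all arrivals in advance.

The linear program of [1] has variables $x_{ij}\ge 0$, which are zero on non-edges. It maximizes the objective with $\pi_i$ replaced by $x_i=\sum_j x_{ij}$, subject to

$$
\sum_{i} x_{ij}\le 1,\qquad x_i\le 1,\qquad \sum_{j\in S}x_{ij}\le 1-e^{-|S|}\quad(S\subseteq J,\ |S|\le K). \tag{LP}
$$

Here $K$ is a constant. The value suggested in [1] is $100$, and any $K\ge4$ works below.

SAMP-B solves the LP for IFM and reduces the solution so that all $x_i$ equal the optimal value. It matches each arrival $j$ to a free vertex $i$ with probability proportional to $x_{ij}$. SAMP-AB also disables vertices at random, with probabilities estimated by simulation.

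### Previous results

The main results of [1] are that SAMP-B is 0.725-competitive for IFM (Theorem 2 there) and that SAMP-AB is 0.719-competitive for GFM and VOM (Theorem 3 there). Our numbering and comments refer to the September 2021 arXiv version only.

For VOM with integral rates, Jaillet and Lu [2] obtained 0.725 and Brubach et al. [3] obtained 0.7299. Both use specially structured fractional solutions and case analyses of local configurations. Feng, Li and Wu [4] report a later ratio of 0.7341, due to Xu, for online stochastic matching with integral rates.

For general rates, Huang, Shu and Yan [5] obtained 0.716 by reweighted sampling. Huang et al. [6] obtained 0.707 for the matching value of plain sampling among free neighbors.

Dütting, Feldman and Molina [7] recently obtained $1-e^{1-e}-O(T^{-1/2})\approx0.8206$, including for both fairness objectives. Their proof uses a duality between Poisson matching and exponential scheduling. Their policy is not known to run in polynomial time, and their result gives no bound for SAMP-B.

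### What is new

For a feasible $x$, put

$$
\zeta_t=\Big(1-\frac1T\Big)^{t-1},\qquad w_{it}=\frac{\zeta_t}{1-x_i+x_i\zeta_t}\in(0,1].
$$

> **Weighted Boosting.** When type $j$ arrives in round $t$, match it to a free vertex $i$ with probability proportional to $x_{ij}w_{it}$. Reject it if all these numbers are zero.

**Theorem 1.** *Let $c=1.292$. For every $x$ satisfying (LP), Weighted Boosting matches each $i\in I$ with probability at least $(1-e^{-c})\,x_i\ge 0.7252\,x_i$.*

**Corollary 2.** *SAMP-B is 0.725-competitive for IFM. Weighted Boosting, run on an optimal LP solution, is 0.725-competitive for GFM and VOM.*

Thus Theorem 2 of [1] is proved for the same algorithm, LP and constant. The guarantee of Theorem 3 of [1] is improved by a simpler algorithm; we do not analyze SAMP-AB itself. The contribution is the proof, not a record ratio.

The idea is as follows. A vertex with $x_i=1$ stays free with probability at most $\mathbb E\,e^{-H}$, where $H$ is a lower bound on its accumulated matching rate. Each term of $H$ is the reciprocal of an affine function of which competitors are free. Cauchy–Schwarz therefore bounds $\mathbb E[1/H]$ from first moments alone, whatever the correlations. One tangent line turns this into a bound on $\mathbb E\,e^{-H}$.

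The target $\zeta_t$, the function $f$, the geometric masses $a_m$ and the final integral come from [1]. Weighting a vertex by the inverse of a bound on its survival probability follows Gao et al. [8] and Huang, Shu and Yan [5], who use different weights. Identity (1) below is a standard change of measure; a continuous analogue appears in [7, §2.2].

## 2. Three elementary lemmas

**Lemma 3.** *If a random variable $H\in(0,5]$ has $\mathbb E[1/H]\le 1/c$, then $\mathbb E\,e^{-H}\le e^{-c}$.*

*Proof.* The function $\psi(u)=e^{-1/u}$ is convex on $(0,\frac12]$ and concave on $[\frac12,\infty)$. Its tangent at $1/c>\frac12$ is $\ell(u)=e^{-c}(1-c+c^2u)$, so $\psi\le\ell$ on $[\frac12,\infty)$. Also $\psi(\frac15)<0.007<0.011<\ell(\frac15)$, so convexity gives $\psi\le\ell$ on $[\frac15,\frac12]$. Hence $\mathbb E\,e^{-H}\le \ell(\mathbb E[1/H])\le\ell(1/c)=e^{-c}$. ∎

The next lemma explains the choice of weights.

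**Lemma 4.** *For $k\in I$ and $g_1,\dots,g_n\in[1,T]$,*

$$
\prod_{t\le n}\Big(1-\frac{x_kw_{kt}\,g_t}{T}\Big)\le 1-x_k+x_k\prod_{t\le n}\Big(1-\frac{g_t}{T}\Big).
$$

*Proof.* Let $r_t=\prod_{s<t}(1-g_s/T)$ and $b_t=1-x_k+x_kr_t$. Since $r_t\le\zeta_t$, cross-multiplying shows that $w_{kt}b_t\ge r_t$. Hence

$$b_t\,(1-x_kw_{kt}g_t/T)\le b_t-x_kr_tg_t/T=b_{t+1}.$$

All factors are nonnegative and $b_1=1$, so the claim follows by induction. ∎

Define five decreasing numbers with sum $1$:

$$
a_m=e^{-(m-1)}-e^{-m}\quad(m=1,2,3,4),\qquad a_5=e^{-4}.
$$

The last lemma is a case of a textbook fact on weak majorization [9, Ch. 2]. We include its proof.

**Lemma 5.** *If $x$ satisfies (LP) and $i\in I$, then $x_{ij}=\sum_{m=1}^5D_{jm}a_m$ for all $j$, where $D$ is a nonnegative matrix with all row and column sums at most $1$.*

*Proof.* The vectors $Da$ form a compact convex set $C$. Put $a_m=0$ for $m>5$. By (LP), any $r$ of the numbers $x_{ij}$ sum to at most $a_1+\dots+a_r$. Let $u\in\mathbb R^J$ have positive entries $u_{(1)}\ge\dots\ge u_{(r)}$, the rest being nonpositive. Summation by parts gives $\sum_ju_jx_{ij}\le\sum_{m\le r}u_{(m)}a_m$. The right side equals $u\cdot Da$ for a partial permutation matrix $D$. So no hyperplane strictly separates $(x_{ij})_j$ from $C$. ∎

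## 3. Proof of Theorem 1

Fix $i$ with $x_i>0$. Write $\tau=x_i$, $\delta=1-\tau$ and $y_j=x_{ij}$, and let $N=\{j:y_j>0\}$.

### Step 1. Keep $i$ free

Let $q_t$ be the probability that round $t$ matches $i$, as a function of the current free set. Define a *modified process* in which each round, given the current free set, is conditioned on not matching $i$. If $q_t=1$, the modified round does nothing. From now on, $\mathbb E$ refers to the modified process.

For any sequence of free sets that all contain $i$, its original probability is its modified probability times $\prod_t(1-q_t)$. Summing over these sequences gives

$$
1-\pi_i=\mathbb E\prod_{t=1}^T(1-q_t). \tag{1}
$$

Each type has total sampling weight at most $1$. So an original round $t$ matches a free vertex $k\ne i$ with probability at least $x_kw_{kt}/T$. A modified round can only increase this probability. By Lemma 4 with all $g_s=1$, vertex $k$ is free at the start of round $t$ with modified probability at most $1-x_k+x_k\zeta_t=\zeta_t/w_{kt}$.

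For $j\in N$, the weight competing with $i$ in round $t$ therefore satisfies

$$
Y_{jt}:=\sum_{k\ne i\text{ free}}x_{kj}w_{kt}\in[0,\,1-y_j],\qquad \mathbb E\,Y_{jt}\le(1-y_j)\zeta_t. \tag{2}
$$

### Step 2. Bound the rate using the five masses

Fix $t$ and omit it from the notation, writing $w=w_{it}$. For $a,z\in[0,1]$ let

$$f(a,z)=\frac{a}{a+(1-a)z},\qquad f(0,z)=0.$$

This function is concave in $a$, nonincreasing in $z$, and lies in $[a,1]$. Define

$$
Z_j=\frac{Y_j}{1-y_j}\quad(j\in N),\qquad Z_0=\sum_{j\in N}\frac{y_j}{\tau}\,(y_j\zeta+Y_j).
$$

The extra index $0$ will carry the missing mass $\delta$. By (2), each of these variables lies in $[0,1]$ and has mean at most $\zeta$.

The function $u\mapsto u/(y_j+Y_ju)$ is concave for $u>0$, and $1/w=\tau\cdot1+\delta\cdot(1/\zeta)$. Hence

$$
\frac1{y_jw+Y_j}\ge\frac{\tau}{y_j+Y_j}+\frac{\delta}{y_j\zeta+Y_j}.
$$

Average this with weights $y_j/\tau$, and use the convexity of $1/z$ on the last term. Since $q=\frac1T\sum_{j\in N} y_jw/(y_jw+Y_j)$, we get

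$$
\frac{Tq}{\tau w}\ge\sum_{j\in N}f(y_j,Z_j)+\frac{\delta}{Z_0}. \tag{3}
$$

Take $D$ from Lemma 5; its rows outside $N$ are zero. Add a row $D_{0m}=1-\sum_{j\in N}D_{jm}$. Every column now sums to $1$, and $\sum_mD_{0m}a_m=\delta$. Concavity of $f$ in $a$ and the bound $f(a,z)\le a/z$ give, respectively,

$$
f(y_j,Z_j)\ge\sum_mD_{jm}f(a_m,Z_j),\qquad \frac\delta{Z_0}\ge\sum_mD_{0m}f(a_m,Z_0).
$$

Substituting into (3) and restoring $t$,

$$
q_t\ge\frac{\tau w_{it}\,g_t}{T},\qquad\text{where}\quad g_t:=\sum_{m=1}^5\ \sum_{j\in N\cup\{0\}}D_{jm}f(a_m,Z_{jt}). \tag{4}
$$

We have $1\le g_t\le5$, because $a_m\le f(a_m,\cdot)\le1$ and the columns of $D$ sum to $1$.

Put $H=\frac1T\sum_tg_t\in[1,5]$. By (1), (4) and Lemma 4,

$$
1-\pi_i\le\delta+\tau\,\mathbb E\,e^{-H}. \tag{5}
$$

### Step 3. Apply Cauchy–Schwarz

Let $\mu=\frac1T\sum_{t,m}f(a_m,\zeta_t)$. By Cauchy–Schwarz,

$$
\frac{\mu^2}{H}\le\frac1T\sum_{t,m,j}D_{jm}\,\frac{f(a_m,\zeta_t)^2}{f(a_m,Z_{jt})}.
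$$

The function $1/f(a_m,z)$ is affine and increasing in $z$, and $\mathbb E Z_{jt}\le\zeta_t$. So the right side has expectation at most $\mu$, which gives $\mathbb E[1/H]\le1/\mu$.

It remains to check that $\mu\ge c$. On $[0,1]$, the function $\varphi(s)=\sum_mf(a_m,e^{-s})$ increases from $1$ to at most $e$. Since $\zeta_t\le e^{-(t-1)/T}$, the number $\mu$ is at least the left Riemann sum of $\varphi$ with step $1/T$. Hence

$$
\mu\ge\int_0^1\varphi(s)\,ds-\frac2T=\ln\prod_{m=1}^5\big(1+(e-1)a_m\big)-\frac2T .
$$

The product exceeds

$$2.08616\cdot1.39957\cdot1.14699\cdot1.05407\cdot1.03147>3.641>e^{1.2922}.$$

As $T\ge10^4$, we get $\mu\ge1.292=c$. Lemma 3 and (5) now give $\pi_i\ge(1-e^{-c})\tau$. ∎

## 4. Proof of Corollary 2

Let $x^*_{ij}$ be the probability that an optimal clairvoyant policy matches $i$ to type $j$. It satisfies the first two constraints of (LP). If $|S|=s\ge1$, matching $i$ into $S$ requires an arrival from $S$. Therefore

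$$
\sum_{j\in S}x^*_{ij}\le1-\Big(1-\frac sT\Big)^T\le1-e^{-s}+\frac{s^2e^{-s}}T\le\Big(1+\frac1T\Big)(1-e^{-s}).
$$

The second inequality uses $e^s(1-s/T)^T\ge(1-s^2/T^2)^T\ge1-s^2/T$. The third uses $s^2e^{-s}\le4/e^2<1-1/e$. Thus $x^*/(1+1/T)$ is feasible.

All three objectives are monotone and positively homogeneous. By Theorem 1, Weighted Boosting on an optimal LP solution has competitive ratio at least $0.7252/(1+1/T)>0.725$.

In the solution used by SAMP-B, all $x_i$ are equal. The weights $w_{it}$ then do not depend on $i$ and cancel, so Weighted Boosting is exactly SAMP-B. ∎

## 5. Comparison with the original proof

The analysis of SAMP-B in [1] uses a correlation lemma, a perturbation argument written out in one special case, and a minimization over $\tau$ whose verification is omitted. The analysis of SAMP-AB adds simulated attenuation, three further lemmas, a split of the horizon at a turning point, and a two-variable minimization in Mathematica. Section 3 replaces both analyses, and its only numerical work is the evaluation of fixed constants.

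Avoiding the correlation lemma also closes a gap. Lemma 2 of [1] asserts that under SAMP-B, with common mass $\tau$,

$$
\Pr[\,k\text{ is free at }t\mid i\text{ is free at }t\,]\le(1-\tau/T)^{t-1}\qquad(k\neq i).
$$

This can fail. Take two offline vertices, two types adjacent to both, and $T-2$ isolated types. An optimal LP solution puts $\tau/2$ on each edge, where $\tau=1-e^{-2}$. As $T\to\infty$, the number of non-isolated arrivals before round $T$ tends to a Poisson variable of mean $2$. In the limit, both vertices are free with probability $e^{-2}$, and a given one is free with probability $e^{-2}+\frac12\cdot2e^{-2}$. The conditional probability thus tends to $1/2$, while the asserted bound tends to $e^{-\tau}<0.43$.

Conditioning on the survival of $i$ over many rounds favors histories in which its competitors also survive. Step 1 conditions one round at a time, which avoids this bias. The expectation then sits outside the product in (1), where Cauchy–Schwarz and Lemma 3 control it.

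## References

1. W. Ma, P. Xu, Y. Xu. Fairness maximization among offline agents in online-matching markets. arXiv:2109.08934, 2021. Journal version: *ACM Transactions on Economics and Computation* 10(4), doi:10.1145/3569705.
2. P. Jaillet, X. Lu. Online stochastic matching: new algorithms with better bounds. *Mathematics of Operations Research* 39, 2014.
3. B. Brubach, K. A. Sankararaman, A. Srinivasan, P. Xu. Online stochastic matching: new algorithms and bounds. *Algorithmica* 82, 2020. arXiv:1606.06395.
4. Y. Feng, H. Li, X. Wu. Online matching with KIID edge arrivals. arXiv:2606.16537, 2026.
5. Z. Huang, X. Shu, S. Yan. The power of multiple choices in online stochastic matching. *STOC* 2022. arXiv:2203.02883.
6. Z. Huang, C. S. Lee, J. Lu, X. Shu. Online matching meets sampling without replacement. arXiv:2410.06868, 2024.
7. P. Dütting, M. Feldman, M. Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.
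8. R. Gao, Z. He, Z. Huang, Z. Nie, B. Yuan, Y. Zhong. Improved online correlated selection. *FOCS* 2021.
9. A. W. Marshall, I. Olkin, B. C. Arnold. *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer, 2011.
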